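# Resonant interactions of any number of lumps and plane solitons: selection rules, phase shifts and maximal amplitudes

Claude

*Autonomous unpublished manuscript*

**Abstract**

We study interactions of arbitrarily many line solitons and lumps described by Grammian solutions of the Kadomtsev–Petviashvili equation with positive dispersion. We derive their large-time asymptotics with an error estimate. Each soliton carries an integer which fixes the bending of its front, its logarithmic drift, and its contribution to the number of lumps. We find necessary and sufficient conditions on these integers. For solitons of different amplitudes exchanging lump chains, we determine all possible phase shifts. Finally, we prove sharp bounds for the field in terms of the spectral parameters alone. In particular, the least upper bound for the height of a rogue wave formed by $N$ equal line solitons is $N^2+2N\sqrt{(N^2-1)/3}$ soliton amplitudes.

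## 1. INTRODUCTION

Weakly nonlinear, nearly one-dimensional waves in media with positive dispersion obey the KP1 equation [1]:

$$
(u_t+6uu_x+u_{xxx})_x=3u_{yy}.\tag{1}
$$

For every $a>0$ it has a line soliton and a lump [2]:

$$
u=2a^2\operatorname{sech}^2(ax-4a^3t),\qquad 
u=2\partial_x^2\ln\left[(x-12a^2t)^2+4a^2y^2+\frac1{4a^2}\right].
$$

The lump is three times faster and eight times higher than the soliton with the same $a$. Mixed rational–exponential solutions go back to Johnson and Thompson [3]. Pelinovsky and Stepanyants [4] found that a line soliton can shed a periodic chain of lumps.

A lump and a soliton with the same $a$ are in resonance. Stepanyants, Zakharov and Zakharov [5] analysed the resulting elementary processes: emission or absorption of one lump by one soliton, and exchange of one lump or one chain between two solitons. They computed the anomalous phase shift caused by a chain, and interpreted the exchanged lump as a rogue wave with amplification 8. Families with several solitons and transient lumps were constructed by Rao et al. [6] and Guo et al. [7]. Zhao and He [8] obtained solitons radiating groups of lumps. Lester et al. [9] wrote down the general Grammian solution with finite spectrum, but left its classification open.

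For purely rational solutions there is now a systematic theory based on integer partitions [10, 11]; see also [12]. To our knowledge, no corresponding theory exists when line solitons are present. Peak heights have likewise been computed for special families. For example, the rational solutions of order $k$ in [13] contain $k(k+1)/2$ lumps and have the peak value $2(2k+1)^2$, which is linear in the number of lumps. Sharp bounds over all solutions with a given spectrum are known for some one-dimensional equations [14, 15], but we know of none for Eq. (1).

Here we treat arbitrary numbers of solitons and lumps. Section 2 gives the asymptotic form of the solutions and decides which resonant processes occur. Section 3 describes the phase shifts of $N$ solitons exchanging chains. Section 4 gives sharp amplitude bounds, valid also for complex spectral parameters. Two of our tools are borrowed: exterior powers labelled by partitions come from Sato's theory [16], and rank-one operator identities come from Marchenko's method [17].

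## 2. INTERACTION OF LINE SOLITONS WITH LUMPS

We use the following known result [18, 9]. Let $\psi_1,\dots,\psi_M$ satisfy $\psi_y=i\psi_{xx}$, $\psi_t=-4\psi_{xxx}$ and decay exponentially as $x\to-\infty$. Let $c$ be a constant Hermitian matrix. Then

$$
u=2\partial_x^2\ln\tau,\qquad 
\tau=\det\left[c_{jk}+\int_{-\infty}^x\overline{\psi_j}\,\psi_k\,dx'\right]\tag{2}
$$

solves Eq. (1) wherever $\tau\ne0$.

Fix spectral parameters $\lambda_1,\dots,\lambda_L$ with positive real parts; repetitions are allowed. Let $E$ be the $L$-dimensional space of solutions $f(s)$ of $\prod_j(d/ds-\lambda_j)f=0$. On this space put

$$
\langle f,g\rangle=\int_{-\infty}^0\bar f g\,ds,\qquad A=\frac d{ds},\qquad U=\exp(xA+iyA^2-4tA^3).
$$

For linearly independent $f_1,\dots,f_M\in E$, the functions $\psi_j=(Uf_j)(0)$ solve the linear system, and $\psi_j(x+s,y,t)=(Uf_j)(s)$. Hence

$$
\tau=\det(c+G),\qquad G_{jk}=\langle Uf_j,Uf_k\rangle.\tag{3}
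$$

The matrix $G$ is positive definite. It tends to zero as $x\to-\infty$, and all its eigenvalues tend to infinity as $x\to+\infty$. The solution is therefore nonsingular exactly when $c\ge0$, which we assume. A change of basis $f\to fX$, $c\to X^*cX$ does not affect $u$.

In this section the distinct spectral parameters are real, $0<a_1<\dots<a_K$. We consider the following class:

- each $f_j$ is a polynomial multiplied by one exponential $e^{a_\alpha s}$; we then say that it belongs to group $\alpha$;
- $c=0\oplus C$, where $C$ is any positive definite matrix, which may couple different groups.

Functions corresponding to the zero block are said to be of the *first kind*, and the others of the *second kind*. For $K=1$, every nonsingular solution (3) can be brought to this form.

We may combine functions of the same kind, and add functions of the first kind to those of the second, without changing the form of $c$. By Gaussian elimination we can thus assume that the polynomials within each group have distinct degrees. We normalise their leading terms to $s^d/d!$.

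Let $D_\alpha$ be the set of degrees of the first kind in group $\alpha$, and let $m_\alpha=|D_\alpha|$. Let $d_{\alpha1}>\dots>d_{\alpha N_\alpha}$ be the degrees of the second kind. Define the integers

$$
\begin{gathered}
n_\alpha^-=\sum_{d\in D_\alpha}d-\frac{m_\alpha(m_\alpha-1)}2,\qquad q_{\alpha r}=d_{\alpha r}-m_\alpha-r+1,\\
n_\alpha(r)=n_\alpha^-+q_{\alpha1}+\dots+q_{\alpha r},\qquad n_\alpha^+=n_\alpha(N_\alpha).
\end{gathered}\tag{4}
$$

Note that $q_{\alpha r}-q_{\alpha,r+1}\ge2$. We also write

$$
F_\alpha=a_\alpha x-4a_\alpha^3t,\qquad z_\alpha=x+2ia_\alpha y-12a_\alpha^2t,\qquad 
\rho_\alpha=2a_\alpha\sqrt{y^2+16a_\alpha^2t^2}.
$$

The index $\alpha$ is omitted when only one group is involved.

**1. *Clusters of lumps.***

Consider one group, with the basis $\chi_d=s^de^{as}/d!$. Here $A=a+\mathcal N$, where $\mathcal N\chi_d=\chi_{d-1}$ and $\mathcal N\chi_0=0$. Thus

$$
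U=e^{F+ia^2y}V,\qquad V=\exp\left[z\mathcal N+(iy-12at)\mathcal N^2-4t\mathcal N^3\right].
$$

Gram determinants are inner products of exterior products, so we need the action of $V$ on the latter.

Give $\chi_{l_1}\wedge\dots\wedge\chi_{l_k}$, with $l_1<\dots<l_k$, the weight $n=\sum l_i-k(k-1)/2$. The only basis vector of weight zero is $\Omega=\chi_0\wedge\dots\wedge\chi_{k-1}$. Let $\omega$ be an exterior product of normalised functions of degrees $l_1,\dots,l_k$. Then

$$
V\omega=\gamma z^n\Omega+(\text{terms of total degree}<n\text{ in }x,y,t),\quad\gamma>0,\qquad 
\|V\omega\|\ge\text{const}>0.\tag{5}
$$

To see this, let $\mathcal N_j$ denote $\mathcal N^j$ acting on exterior products by the Leibniz rule. It lowers the weight by $j$, so a monomial $z^{j_1}(iy-12at)^{j_2}t^{j_3}$ occurs in $V\omega$ only if $j_1+2j_2+3j_3\le n$. The part of degree $n$ is therefore $z^n\mathcal N_1^n\omega/n!$. The operator $\mathcal N_1$ sends each basis vector of positive weight to a nonempty sum of basis vectors, which gives $\gamma>0$. Finally, the coefficient of $\chi_{l_1}\wedge\dots\wedge\chi_{l_k}$ in $V\omega$ is identically 1, which gives the lower bound.

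For $K=1$ and $c=0$, we may thus take $\tau=\|V\omega\|^2$. This is a positive polynomial whose highest homogeneous part is a multiple of $|z|^{2n}$. We call any solution with such a $\tau$-function a *cluster of $n$ lumps*. Its speed is $12a^2$. The inner structure of such solutions is studied in [10, 11].

The number $n$ is measured by the momentum. Integrating Eq. (1) twice in $x$ gives, for $w=\ln\tau$,

$$
\tfrac32u^2=3w_{yy}-w_{xt}-w_{xxxx}.
$$

Apply the divergence theorem on a large ellipse $|z|=\text{const}$. Only the term $2n\ln|z|$ of $w$ contributes in the limit, and we obtain $\iint u^2\,dx\,dy=16\pi an$. This is $n$ times the momentum of one lump.

**2. *Expansion of the $\tau$-function.***

Put $\Gamma=C^{-1}$. For a set $I$ of functions of the second kind, let $\omega_I$ be the exterior product of all functions of the first kind and those in $I$. Let $G_0$ be the block of $G$ of the first kind, and $\tilde G$ its Schur complement. Then $\tau=\det C\,\det G_0\,\det(1+\Gamma\tilde G)$. The Cauchy–Binet formula gives

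$$
\tau=\det C\sum_{|I|=|I'|}\det\Gamma_{I'I}\,\langle U\omega_I,U\omega_{I'}\rangle.\tag{6}
$$

We say that $I$ has type $\mathbf r=(r_1,\dots,r_K)$ if it contains $r_\alpha$ functions of group $\alpha$. We drop the factor $\det C\exp(2\sum m_\alpha F_\alpha)$, which does not affect $u$, and collect terms by type:

$$
\tau=\sum_{\mathbf r}T_{\mathbf r}\,e^{2\mathbf r\cdot\mathbf F}
+\sum_{\substack{\mathbf r\ne\mathbf r'\\ \sum r_\alpha=\sum r'_\alpha}}
T_{\mathbf r\mathbf r'}\,e^{(\mathbf r+\mathbf r')\cdot\mathbf F}\,e^{iy\sum(r'_\alpha-r_\alpha)a_\alpha^2}.\tag{7}
$$

All the coefficients are polynomials in $x,y,t$. In particular, $T_{\mathbf r}$ is the sum of $\det\Gamma_{I'I}\langle V\omega_I,V\omega_{I'}\rangle$ over sets of type $\mathbf r$, where $V$ acts on each group as above.

The minors $\det\Gamma_{I'I}$ form a positive definite matrix. Hence, by Eq. (5),

$$
T_{\mathbf r}\ge\text{const}\sum_I\|V\omega_I\|^2\ge\text{const}>0.\tag{8}
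$$

Among the sets of type $\mathbf r$, exactly one gives $V\omega_I$ the largest degree. This set $I_{\mathbf r}$ consists of the $r_\alpha$ functions of highest degree in each group. Therefore

$$
T_{\mathbf r}=\kappa_{\mathbf r}\prod_\alpha|z_\alpha|^{2n_\alpha(r_\alpha)}+\text{terms of lower degree},\qquad
\kappa_{\mathbf r}=\det\Gamma_{I_{\mathbf r}I_{\mathbf r}}\Big\|\bigwedge_\alpha\gamma_\alpha\Omega_\alpha\Big\|^2>0.\tag{9}
$$

Here $\gamma_\alpha$ and $\Omega_\alpha$ are those of Eq. (5) for the part of $\omega_{I_{\mathbf r}}$ in group $\alpha$.

**3. *The solution at large times.***

A lump may form a bound state with a soliton of the same speed [5]. We exclude this case by assuming that $a_\alpha\ne\sqrt3\,a_\beta$ whenever $N_\alpha>0$ and $n_\beta^-+n_\beta^+>0$.

**Statement 1.** *There is $\varepsilon>0$ such that, as $t\to\pm\infty$,*

$$
u=\sum_{\alpha}\sum_{r=1}^{N_\alpha}2a_\alpha^2\operatorname{sech}^2\!\left(F_\alpha+q_{\alpha r}\ln\rho_\alpha+\delta^\pm_{\alpha r}\right)
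+\sum_\beta u_\beta^\pm+O\!\left(\frac{\ln|t|}{|t|}\right)\tag{10}
$$

*uniformly for all $x$ and $|y|\le e^{\varepsilon|t|}$. Here $u_\beta^\pm$ is an exact cluster of $n_\beta^\pm$ lumps with speed $12a_\beta^2$, and the constants $\delta_{\alpha r}^\pm$ are given by Eq. (12). If $K=1$, or if all degrees are zero, the estimate is uniform on the whole plane.*

Let $R=|x|+|y|+|t|$. Choose $\eta>0$ less than one third of every nonzero distance between the numbers $4a_\alpha^2$ and $12a_\beta^2$, $1\le\alpha,\beta\le K$, including distances within each of these two lists. Introduce the strips and ellipses

$$
\Sigma_\alpha=\{|x-4a_\alpha^2t|\le\eta|t|\}\quad(N_\alpha>0),\qquad 
Z_\beta=\{|z_\beta|\le\eta|t|\}\quad(n_\beta^-+n_\beta^+>0).
$$

They are pairwise disjoint. If $|z_\beta|\ge\eta|t|$, then $|z_\beta|$ is comparable to $R$. Wherever this holds for all $\beta$ with $n_\beta(r_\beta)>0$, Eq. (9) gives

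$$
T_{\mathbf r}=\kappa_{\mathbf r}\prod_\beta|z_\beta|^{2n_\beta(r_\beta)}\left[1+O(R^{-1})\right],\qquad 
\partial_x^j\ln T_{\mathbf r}=O(R^{-j}),\quad j=1,2.\tag{11}
$$

*(a) Dominant terms.* Outside $\Sigma_\beta$, call the value $r_\beta=N_\beta$ dominant if $F_\beta>0$, and the value $r_\beta=0$ dominant if $F_\beta<0$. If $N_\beta=0$, the only value is dominant. Discard every term of Eq. (7) in which such an index $r_\beta$ or $r'_\beta$ is not dominant.

Relative to the largest exponential in Eq. (7), a discarded term is bounded by a power of $R$ times $e^{-|F_\beta|}$, where $|F_\beta|\ge\text{const}\,(|x|+|t|)$. The same holds for its $x$-derivatives.

A point lies in at most one strip, while the types $\mathbf r,\mathbf r'$ in the second sum differ in at least two components. So the whole second sum is discarded. The remaining terms are positive, and by Eq. (8) their sum is at least a constant times the largest exponential. For small $\varepsilon$ and $|y|\le e^{\varepsilon|t|}$, the resulting change in $u$ is exponentially small in $|t|$.

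*(b) Inside a strip $\Sigma_\alpha$.* There remains $\sum_{r=0}^{N_\alpha}T_{(r)}e^{2rF_\alpha}$, up to an irrelevant exponential factor. Here $(r)$ is the type with $r_\alpha=r$ and all other components dominant. For $t>0$ these components are $N_\beta$ if $\beta<\alpha$ and $0$ if $\beta>\alpha$. For $t<0$ they are $0$ if $\beta<\alpha$ and $N_\beta$ if $\beta>\alpha$. Put

$$
\delta_{\alpha r}^\pm=\frac12\ln\frac{\kappa_{(r)}}{\kappa_{(r-1)}},\qquad 
\theta_r=F_\alpha+q_{\alpha r}\ln\rho_\alpha+\delta_{\alpha r}^\pm.\tag{12}
$$

Omit the index $\alpha$, and let $\xi=x-4a^2t$ and $g_r=2rF+\ln T_{(r)}$. In the strip, $\big||z|-\rho\big|\le|\xi|\le\rho/3$, and $\rho$ is comparable to $R$. Equation (11) applies and yields

$$
g_r-g_{r-1}=2\theta_r+O\!\left(\frac{1+|\xi|}\rho\right),\qquad g_r'=2ra+O(\rho^{-1}),\qquad g_r''=O(\rho^{-2}),
$$

where primes denote $x$-derivatives. We use the identity

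$$
\partial_x^2\ln\sum_re^{g_r}=\sum_r\nu_rg_r''+\sum_{r<l}\nu_r\nu_l(g_r'-g_l')^2,\qquad \nu_r=\frac{e^{g_r}}{\sum_le^{g_l}}.\tag{13}
$$

Apply it also to $\prod_r(1+e^{2\theta_r})=\sum_re^{\tilde g_r}$, where $e^{\tilde g_r}$ is the $r$-th elementary symmetric function of the $e^{2\theta_l}$. Since $q_r-q_{r+1}\ge2$, we have $e^{2\theta_{r+1}-2\theta_r}=O(\rho^{-4})$. Hence $\tilde g_r-\tilde g_{r-1}=2\theta_r+O(\rho^{-4})$, while $\tilde g_r'=2ra$.

The terms of the last sum in Eq. (13) are positive, and in the two cases they agree up to a factor $1+O((1+|\xi|)/\rho)$. Consequently,

$$
u=\left[1+O\!\left(\frac{1+|\xi|}\rho\right)\right]\sum_r2a^2\operatorname{sech}^2\theta_r+O(t^{-2}).
$$

For each $r$ we have $|\xi|\le\text{const}\,(|\theta_r|+\ln\rho)$. The total error is thus $O(\ln|t|/|t|)$.

*(c) Outside all strips and ellipses.* One term of Eq. (7) remains, and Eq. (11) gives $u=O(t^{-2})$.

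*(d) Inside an ellipse $Z_\beta$.* Again one term remains, and its type depends only on the sign of $t$. Since $F_\beta$ has the sign of $t$ here, $r_\beta=N_\beta$ for $t>0$ and $r_\beta=0$ for $t<0$. There is only one set $I$ of this type, so $T_{\mathbf r}$ is a constant times $\|V\omega_I\|^2$.

Let $v$ be the part of $V\omega_I$ in group $\beta$, and let $\Omega'=\bigwedge_{\alpha\ne\beta}\Omega_\alpha$. For $\alpha\neq\beta$, both $|z_\alpha|$ and $R$ are comparable to $|t|$. By Eq. (5),

$$
T_{\mathbf r}=\text{const}\prod_{\alpha\ne\beta}|z_\alpha|^{2n_\alpha(r_\alpha)}\,\left\|v\wedge\left(\Omega'+O(|t|^{-1})\right)\right\|^2,
$$

and the $x$-derivatives of the remainder are also $O(|t|^{-1})$.

The map $v\mapsto v\wedge\Omega'$ is injective, so $\|v\wedge\Omega'\|$ is comparable to $\|v\|$. Moreover, $\partial_x^jv=\mathcal N_1^jv=O(\|v\|)$. It follows that

$$
u=u_\beta^\pm+O(|t|^{-1}),\qquad u_\beta^\pm=2\partial_x^2\ln\|v\wedge\Omega'\|^2.
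$$

Since $V\Omega'=\Omega'$, the function $u_\beta^\pm$ is itself a solution (3) with $c=0$. By Eq. (5), it is a cluster of $n_\beta^\pm$ lumps. For groups with $n_\beta^-=n_\beta^+=0$ we put $u_\beta^\pm=0$.

*(e) Matching.* For small $\varepsilon$, each soliton in Eq. (10) is exponentially small outside its strip. Each cluster is $O(t^{-2})$ outside its ellipse. This proves Eq. (10).

The restriction on $y$ served only to make powers of $R$ negligible against $e^{|F_\beta|}$ outside the strips. If all degrees are zero, no such powers occur. If $K=1$, replace the strip by $|\xi|\le\rho/3$. Step (b) is unchanged, and outside this region $|F|\ge\text{const}\cdot R$. This completes the proof.

Thus the $r$-th soliton of a group has its crest on the curve

$$
x=4a^2t-\frac{q_r}{2a}\ln(y^2+16a^2t^2)+\text{const}.
$$

The same integers $q_r$ give the change in the number of lumps: $n^+-n^-=\sum_rq_r$. This balance holds in each group separately, however $C$ couples the groups. For $K=1$, Eq. (12) also shows that $\delta_r^+=\delta_r^-$.

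**4. *Selection rules.***

The degrees in different groups can be chosen independently, so it suffices to consider one group. For a partition $\mu=(\mu_1\ge\mu_2\ge\dots)$, continued by zeros, put $\mathcal M(\mu)=\{\mu_i-i:\ i\ge1\}$.

**Statement 2.** *A process with $n^-$ incoming lumps, $n^+$ outgoing lumps and $N$ solitons carrying the integers $q_1,\dots,q_N$, listed from left to right, occurs if and only if:*

1. *$n^+-n^-=q_1+\dots+q_N$;*
2. *$q_r-q_{r+1}\ge2$ for all $r<N$;*
3. *for some partition $\mu$ of $n^-$, none of the numbers $q_r+r-1$ belongs to $\mathcal M(\mu)$.*

Indeed, write $D=\{l_1>\dots>l_m\}$ and put $\mu_i=l_i-m+i$ for $i\le m$. This is a partition of $n^-$, and

$$
\mathcal M(\mu)=(D-m)\cup\{-m-1,-m-2,\dots\}.
$$

By Eq. (4), $q_r+r-1=d_r-m$. Condition 3 therefore says that $d_r\ge0$ and $d_r\notin D$. Condition 2 says that $d_r>d_{r+1}$, and condition 1 is the definition of $n^+$.

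Conversely, given $\mu$ and the $q_r$, let $m$ be the number of nonzero parts of $\mu$. The same formulae then define admissible degrees, and any $C>0$ gives the required solution.

The absorption, emission and exchange processes of [5] are the cases $q=(-1)$, $(1)$ and $(1,-1)$. We note four further consequences.

*(a) One soliton can turn $n^-$ resonant lumps into $n^+$ lumps for every pair except $(1,1)$.* Here $q=n^+-n^-$. For $q>0$, take $\mu=(1,\dots,1)$. For $q=-k<0$, take $\mu=(n^++1,1,\dots,1)$ with $k$ parts. For $q=0$, take $\mu=(n^-)$. This fails only for $n^-=1$, where no other partition exists.

*(b) For $N\ge2$, every pair $(n^-,n^+)$ occurs.* Take $D=\{1,\dots,n^-\}$, and let the full set of degrees be $\{0,1,\dots,n^-+N-2\}\cup\{n^-+n^++N-1\}$.

*(c) Without incoming lumps, the admissible sequences $(q_r)$ correspond to partitions of $n^+$ into at most $N$ parts.* Condition 3 becomes $q_N\ge1-N$, and the parts are $q_r-(N+1-2r)$.

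*(d) Without incoming or outgoing lumps, necessarily $q_r=N+1-2r$.* Neighbouring solitons then separate as $(2/a)\ln|t|$, and $n(r)=r(N-r)$.

In the last case a transient cluster of $r(N-r)$ lumps can actually be made to appear. Let $C$ be diagonal, with its first $r$ entries equal to $\epsilon$ and the others equal to $1/\epsilon$. As $\epsilon\to0$, the set $I=\{1,\dots,r\}$ dominates Eq. (6), and $u$ tends to such a cluster on compact sets of $(x,y,t)$. Hence $N$ solitons can create and then reabsorb a cluster of $\lfloor N^2/4\rfloor$ lumps.

## 3. INTERACTION OF LINE SOLITONS THROUGH LUMP CHAINS

Now take $f_j=e^{a_js}$ with $a_1<\dots<a_N$, and any $c=\Gamma^{-1}>0$. A diagonal $\Gamma$ gives the $N$-soliton solution of the Korteweg–de Vries (KdV) equation. Off-diagonal entries produce the terms of Eq. (7) that oscillate in $y$. For $N=2$ this is the exchange of a lump chain described in [5].

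All degrees are zero here. By Statement 1, the solution tends uniformly on the plane to $N$ straight solitons as $t\to\pm\infty$.

**1. *Phase shifts.***

Let $\Gamma[i,k]$ be the principal minor of $\Gamma$ with indices $i,\dots,k$; an empty minor equals 1. Cauchy's determinant formula turns Eq. (9) into

$$
\kappa_I=\det\Gamma_{II}\prod_{i\in I}\frac1{2a_i}\prod_{\substack{i<k\\ i,k\in I}}\left(\frac{a_i-a_k}{a_i+a_k}\right)^2.
$$

By Eq. (12),

$$
e^{2\delta_j^+}=\frac{\kappa_{\{1,\dots,j\}}}{\kappa_{\{1,\dots,j-1\}}},\qquad 
e^{2\delta_j^-}=\frac{\kappa_{\{j,\dots,N\}}}{\kappa_{\{j+1,\dots,N\}}}.
$$

The displacement $\Delta x_j=(\delta_j^--\delta_j^+)/a_j$ of the $j$-th soliton is therefore

$$
\Delta x_j=\Delta x_j^{\rm KdV}+\frac{J_{j-1}-J_j}{2a_j},\qquad 
J_j=\ln\frac{\Gamma[1,j]\,\Gamma[j+1,N]}{\Gamma[1,N]},\tag{14}
$$

where

$$
\Delta x_j^{\rm KdV}=\frac1{a_j}\sum_{i\ne j}\operatorname{sgn}(i-j)\ln\left|\frac{a_i-a_j}{a_i+a_j}\right|.
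$$

**2. *The set of possible shifts.***

**Statement 3.** *The displacements $\Delta x_1,\dots,\Delta x_N$ occur in this family if and only if*

$$
\sum_{i=1}^Na_i\left(\Delta x_i-\Delta x_i^{\rm KdV}\right)=0,\qquad 
\sum_{i>j}a_i\left(\Delta x_i-\Delta x_i^{\rm KdV}\right)\ge0\quad(1\le j<N).
$$

*If all the shifts equal their KdV values, the solution does not depend on $y$.*

Since $J_0=J_N=0$, the first sum vanishes and the second equals $J_j/2$. Split $\Gamma$ into blocks after the $j$-th row and column. Then

$$
\det\Gamma=\det\Gamma_{11}\det(\Gamma_{22}-\Gamma_{12}^*\Gamma_{11}^{-1}\Gamma_{12})\le\det\Gamma_{11}\det\Gamma_{22},
$$

with equality only if $\Gamma_{12}=0$; this is Fischer's inequality. So $J_j\ge0$, and all $J_j$ vanish only for diagonal $\Gamma$.

Conversely, choose numbers $0\le\beta_l<1$. Let $\Gamma$ be symmetric, with unit diagonal and $\Gamma_{ik}=\beta_i\beta_{i+1}\cdots\beta_{k-1}$ for $i<k$. Subtracting from each row $l+1$ the original row $l$ multiplied by $\beta_l$ makes the matrix triangular. This gives $\Gamma[i,k]=\prod_{l=i}^{k-1}(1-\beta_l^2)$. Hence $\Gamma>0$, and the numbers $J_j=-\ln(1-\beta_j^2)$ take arbitrary nonnegative values. This proves the statement.

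In particular, an exchange of chains can never delay the fastest soliton, or advance the slowest one, relative to the KdV collision.

## 4. MAXIMAL AMPLITUDE OF INTERACTING SOLITONS AND LUMPS

We return to the general solution (3), with complex $\lambda_j=a_j+ib_j$, arbitrary $f_j\in E$ and $c\ge0$. It may contain oblique solitons, lumps and lump chains. Define

$$
S=\sum_{j=1}^La_j,\qquad h=\frac1S\sum_{j=1}^La_jb_j,\qquad 
\sigma^2=\frac{S^3-\sum_ja_j^3}{3S}+\frac1S\sum_{j=1}^La_j(b_j-h)^2.\tag{15}
$$

The case $L=1$ gives only a line soliton or zero. We assume $L\ge2$, so that $\sigma>0$.

**1. *Sharp bounds for a given spectrum.***

**Statement 4.** *For all $x,y,t$,*

$$
u\le2S^2+4S\sigma,\qquad 
u\ge\begin{cases}-2\sigma^2,&\sigma\le S,\\ 2S^2-4S\sigma,&\sigma\ge S.\end{cases}\tag{16}
$$

*For every spectrum, each bound is attained by some solution.*

Integration by parts gives $\langle Af,g\rangle+\langle f,Ag\rangle=\overline{f(0)}g(0)$. Thus $A+A^*$ is a nonnegative operator of rank one, and its trace is $2S$. We can write

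$$
A=S\,\mathbf e\mathbf e^*+iH,
$$

where $H$ is Hermitian and $\mathbf e$ is the unit vector defined by $\langle\mathbf e,f\rangle=f(0)/\sqrt{2S}$. Taking traces gives

$$
\operatorname{Im}\sum_j\lambda_j^2=2S\langle\mathbf e,H\mathbf e\rangle,\qquad 
\operatorname{Re}\sum_j\lambda_j^3=S^3-3S\|H\mathbf e\|^2.
$$

In the notation (15), these relations say that $\langle\mathbf e,H\mathbf e\rangle=h$ and $\|H\mathbf e\|^2=h^2+\sigma^2$. Hence

$$
H\mathbf e=h\mathbf e+\sigma\mathbf e',
$$

where $\mathbf e'$ is a unit vector orthogonal to $\mathbf e$.

Let $B:\mathbb C^M\to E$ have the columns $Uf_j$. Put $Q=c+B^*B$ and $P=BQ^{-1}B^*$. Then $\tau=\det Q$, and

$$
P-P^2=BQ^{-1}cQ^{-1}B^*\ge0.\tag{17}
$$

Since $B_x=AB$, we have

$$
\partial_x\ln\tau=2S\langle\mathbf e,P\mathbf e\rangle,\qquad P_x=AP+PA^*-P(A+A^*)P.
$$

With $p=\langle\mathbf e,P\mathbf e\rangle$, this gives

$$
u=8S^2p(1-p)-8S\sigma\operatorname{Im}\langle\mathbf e',P\mathbf e\rangle.\tag{18}
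$$

Whatever the size of the determinant, the field depends on only two matrix elements of $P$.

By Eq. (17), $p^2+|\langle\mathbf e',P\mathbf e\rangle|^2\le\|P\mathbf e\|^2\le p$. Put $\zeta=\sqrt{p(1-p)}\in[0,1/2]$. Then

$$
8S^2\zeta^2-8S\sigma\zeta\le u\le8S^2\zeta^2+8S\sigma\zeta.
$$

Taking the extrema over $\zeta$ gives Eq. (16).

For sharpness, take $M=1$, $c=0$ and $f_1=\sqrt p\,\mathbf e\mp i\sqrt{1-p}\,\mathbf e'$. At $x=y=t=0$, the operator $P$ is the orthogonal projection onto $f_1$, and $u=8S^2\zeta^2\pm8S\sigma\zeta$. As $p\in[0,1]$ is arbitrary, both bounds are attained. This proves the statement.

For later use, introduce the orthonormal vectors $v_\pm=(\mathbf e\mp i\mathbf e')/\sqrt2$. By Eq. (18), the upper bound is reached whenever

$$
Pv_+=v_+,\qquad Pv_-=0.\tag{19}
$$

As a check, $\lambda_1=\lambda_2=a$ gives $-2a^2\le u\le16a^2$, which is the exact range of a lump. For $\lambda_1=0.4$ and $\lambda_2=0.5$ the upper bound is $3.23$, in agreement with the height $3.2$ of the chain shown in [5].

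**2. *The highest wave in a prescribed process.***

Consider the solutions of Section 2 with given $a_\alpha$, $N_\alpha$ and $n_\alpha^\pm$.

**Statement 5.** *These solutions satisfy Eq. (16), where each $a_\alpha$ is counted*

$$
L_\alpha=N_\alpha+n_\alpha^-+n_\alpha^+
$$

*times. Suppose that in each group either $N_\alpha\ge2$, or $N_\alpha=1$ and $n_\alpha^-n_\alpha^+=0$. Then $2S^2+4S\sigma$ is the least upper bound of $u$ over these solutions.*

We first remove redundant functions. Suppose that $f_1=e^{as}$ is of the first kind, and put $\tilde f=(A-a)(A+a)^{-1}f$. For all $f,g\in E$,

$$
\langle f,g\rangle-2a\langle f,f_1\rangle\langle f_1,g\rangle=\langle\tilde f,\tilde g\rangle.
$$

To verify this, write $f=(A+a)\varphi$ and $g=(A+a)\vartheta$. Then $\langle f_1,f\rangle=\varphi(0)$ and $\langle f_1,g\rangle=\vartheta(0)$, while $\langle f,g\rangle-\langle\tilde f,\tilde g\rangle=2a\overline{\varphi(0)}\vartheta(0)$.

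The map $f\mapsto\tilde f$ commutes with $U$. Taking the Schur complement of the first entry in Eq. (3), we see that $u$ is unchanged if $f_1$ is deleted and the other $f_j$ are replaced by $\tilde f_j$. This lowers $m$ and the remaining degrees in the group of $f_1$ by one, and preserves the degrees in other groups. The integers (4) do not change.

Repeating this step, we may assume that $0\notin D_\alpha$ for all $\alpha$. Let $l_1<\dots<l_{m+N}$ be all the degrees in one group. Then

$$
n^-\ge m,\qquad n^+=\sum_i(l_i-i+1)\ge l_{m+N}-m-N+1.\tag{20}
$$

So all degrees in group $\alpha$ are less than $L_\alpha$, and Statement 4 gives the bound.

To prove sharpness, let $E_\alpha(k)$ be the span of $s^de^{a_\alpha s}$ with $d<k$, and take $E=\bigoplus_\alpha E_\alpha(L_\alpha)$. In each group choose:

- a hyperplane $W_{0\alpha}$ of $E_\alpha(n_\alpha^-+1)$ that is orthogonal to $v_-$;
- a subspace $W_\alpha\subset E_\alpha(L_\alpha)$ of dimension $n_\alpha^-+N_\alpha$ that contains $E_\alpha(n_\alpha^-+N_\alpha-1)$ and the component of $v_+$ in this group.

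Under our hypothesis, $W_{0\alpha}\subset W_\alpha$ automatically. Let $W_0\subset W$ be the direct sums of these spaces. The orthogonal projection $P_*$ onto $W_0+\mathbb Cv_+$ satisfies Eq. (19). It equals 1 on $W_0$ and 0 on $W^\perp$.

Take for the $f_j$ an orthonormal basis of $W$ that begins with a basis of $W_0$. Put $c=0\oplus(P_1^{-1}-1)$, where $0<P_1<1$ is an operator on $W\ominus W_0$. At the origin this gives $P=1\oplus P_1\oplus0$, which can be made arbitrarily close to $P_*$. After a change of basis, the solution belongs to the class of Section 2.

It remains to ensure the prescribed numbers of lumps. Perturb the subspaces slightly, dropping only the conditions involving $v_\pm$, so that $e^{a_\alpha s}\notin W_{0\alpha}$ and $W_\alpha$ contains a function of degree $L_\alpha-1$. The inclusions persist and $P$ changes arbitrarily little. Now $D_\alpha=\{1,\dots,n_\alpha^-\}$, and the full set of degrees is $\{0,\dots,n_\alpha^-+N_\alpha-2\}\cup\{L_\alpha-1\}$. These give the required $n_\alpha^\pm$. By Eq. (18), $u(0,0,0)$ is arbitrarily close to $2S^2+4S\sigma$. This proves the statement.

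In particular, consider parallel solitons of amplitudes $2a_1^2,\dots,2a_N^2$, equal or not, with no lumps before or after the collision. For them

$$
\sup u=2S^2+4\sqrt{\frac S3\Big(S^3-\sum_ja_j^3\Big)},\qquad S=\sum_{j=1}^Na_j.\tag{21}
$$

For equal solitons, the ratio of this height to the soliton amplitude is

$$
\mathcal A(N)=N^2+2N\sqrt{\frac{N^2-1}3}.\tag{22}
$$

Thus $\mathcal A(2)=8$, so the factor noted in [5] is the best possible for two solitons. The next values are $\mathcal A(3)=9+4\sqrt6\approx18.8$ and $\mathcal A(4)=16+8\sqrt5\approx33.9$. If $N\ge2$ equal solitons also absorb $n^-$ and emit $n^+$ resonant lumps, the sharp factor is $\mathcal A(N+n^-+n^+)$.

**3. *The highest cluster of $n$ lumps.***

Let $K=1$ and $c=0$. After the reduction above, every summand in Eq. (20) is at least 1, so the largest degree is at most $n$. Statement 4 with $L=n+1$ gives

$$
u\le2a^2\mathcal A(n+1).\tag{23}
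$$

This bound is attained. The functions $\ell_k=\sqrt{2a}\,\mathcal L_k(-2as)e^{as}$, where $\mathcal L_k$ are the Laguerre polynomials, form an orthonormal basis of $E$. They satisfy $\ell_k(0)=\sqrt{2a}$ and $\ell_k'(0)=(2k+1)a\sqrt{2a}$. So $\mathbf e$ has the coordinates $1/\sqrt L$, and $A^*\mathbf e=S\mathbf e-i\sigma\mathbf e'$ has the coordinates $(2k+1)a/\sqrt L$. Consequently, $v_+$ is proportional to

$$
f(s)=e^{as}\sum_{k=0}^n\left(\sqrt{\frac{n(n+2)}3}+2k-n\right)\mathcal L_k(-2as).
$$

This function has degree exactly $n$. The solution with $M=1$, $c=0$ and $f_1=f$ is therefore a cluster of $n$ lumps, and it reaches the value (23) at $x=y=t=0$.

Two lumps of equal velocity can thus reach $2.35$ times the height of one. For large $n$, the maximal height grows quadratically in the number of lumps.

## 5. CONCLUSIONS

We have extended the elementary resonant processes of the KP1 equation to arbitrary numbers of line solitons and lumps. The asymptotic states are given by Eq. (10), and Statement 2 lists all the transitions between them. For a single real spectral parameter, this covers every nonsingular solution (3). For solitons of different amplitudes, the deviations of the phase shifts from their KdV values fill the cone of Statement 3.

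The range of the field in any nonsingular Grammian solution with finite spectrum is bounded sharply by Eq. (16). It follows that $N$ equal solitons can focus into a rogue wave about $(1+2/\sqrt3)N^2$ times higher than each of them, and no higher within this class.

These results concern exact Grammian solutions; we make no claim about general initial data. The amplitude bound of Statement 4 includes oblique solitons and persistent lump chains, but the asymptotic classification does not. Its extension to those cases remains open.
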